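\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{microtype}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainlemma}{Main Lemma}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\pmax}{p_{\max}}

\title{Optimal High-Probability Scheduling in the Secretary Model}
\author{Claude}
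\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider online makespan minimization on $m$ identical machines when the number of jobs is known and the jobs arrive in uniformly random order. An algorithm is nearly $c$-competitive if its worst-case ratio is bounded and, as $m\to\infty$, it has ratio at most $c+o(1)$ on all but a vanishing fraction of the orders of every job set. Albers and Janke placed the best such $c$ between $1.257$ and $1.535$.

We show that it equals $\frac{3+\sqrt{33}}{6}\approx 1.4574$. The upper bound is attained by a deterministic algorithm. The matching lower bound holds for randomized algorithms as well.

The upper bound carries over to the expected makespan. For this weaker measure the constant is not optimal, since one random bit lowers it to $1.4552$. We also raise the lower bound for the expected makespan from $1.043$ to more than $1.25$.
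\end{abstract}

\section{Introduction}
In makespan minimization, a set $\CJ$ of $n$ jobs is distributed over $m$ identical machines. The load of a machine is the total size of its jobs, and the largest load, the \emph{makespan}, should be as small as possible. An online algorithm receives the jobs one at a time and must commit each to a machine before it sees the next. Its makespan is compared with the offline optimum $\OPT(\CJ)$.

In classical competitive analysis an adversary controls both the jobs and their order. In the \emph{secretary model} the adversary only picks the jobs. Their order is uniformly random, and the algorithm is told $n$. There are two natural ways to judge an algorithm in this model. One may bound its expected makespan, or one may ask for a guarantee that holds with probability tending to $1$ as the number of machines grows. Albers and Janke~\cite{AJ20,AJ21} formalize the second, stronger requirement by the notion of a \emph{nearly $c$-competitive} algorithm and prove their main theorems for it. This paper determines the optimal value of $c$.

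\subparagraph*{Previous work:}
For adversarial orders, Graham~\cite{Graham} proved that Greedy, which always uses a least loaded machine, is $(2-\frac1m)$-competitive. For large $m$ the best deterministic ratio lies between $1.88$~\cite{Rudin} and $1.9201$~\cite{FW}. The best randomized ratio lies between $\frac{e}{e-1}\approx1.582$~\cite{CVW,Sgall} and $1.916$~\cite{Albers02}.

Additional resources lead to smaller ratios. If the total size of the jobs is known, the optimal ratio is about $1.585$~\cite{AH12,KKG}. If the optimum makespan is known, B\"ohm et al.~\cite{Boehm} achieve $\frac{139}{93}<1.495$ for large $m$. With a reordering buffer the optimal ratio tends to about $1.466$~\cite{EOW}.

Random order alone does not help Greedy, whose ratio still tends to $2$~\cite{OT}. Molinaro~\cite{Molinaro} obtains guarantees with an additive error for a more general load balancing problem. For random order and \emph{unknown} $n$, Albers and Janke~\cite{AJ20} give a nearly $1.8478$-competitive algorithm and show that no deterministic algorithm beats $3/2$ with high probability.

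The work closest to ours is their paper on the secretary model~\cite{AJ21}. Its main theorem is a nearly $\frac{1+\sqrt{13}}{3}$-competitive algorithm, where $\frac{1+\sqrt{13}}{3}\approx1.535$. It also states lower bounds of $1.257$ for nearly competitive algorithms and $1.043$ for the expected makespan. To our knowledge none of these bounds has been improved since.

Planning a solution from estimated frequencies of job sizes is an established technique, see~\cite{AH17} for scheduling and~\cite{ADKS} for bin packing. In bin packing it gives asymptotic ratios arbitrarily close to $1$ for i.i.d.\ items~\cite{ADKS}, and sampling also succeeds under random order~\cite{BP26}. There, a few unplanned items cost only a few bins. In our problem a single unplanned job can determine the objective.

\subparagraph*{Our contribution:}
Throughout the paper let
\[c=\frac{3+\sqrt{33}}{6}=1.45742\ldots\]
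We give a deterministic nearly $c$-competitive algorithm (Theorem~\ref{te.main}). Conversely, for all $m\ge5$, every deterministic or randomized algorithm has ratio at least $c$ with probability at least $1/54$ on some job set (Theorem~\ref{te.lb}). So $c$ is the optimal nearly competitive ratio. As $c<3/2$, the lower bound of~\cite{AJ20} shows that knowing $n$ strictly helps deterministic algorithms under this measure.

For the expected makespan we show that $c$ is not the answer. The best asymptotic ratio of a randomized algorithm is at least $\frac{504}{403}>1.25$ (Theorem~\ref{te.lbexp}) and at most $1.4552$ (Theorem~\ref{te.bit}). We do not determine it. All our upper bounds concern $m\to\infty$. Their error terms are $O(m^{-1/12})$, with large constants that we have not tried to reduce.

Our algorithm takes its framework from~\cite{AJ21}. A short sample yields an approximate lower bound $B$ on the optimum. Jobs are classified relative to $B$, and placeholders reserve room for the larger ones on \emph{principal} machines. Jobs without a placeholder go to a few \emph{reserve} machines. The job classes, their weights and the three-step analysis via stable sequences are also due to~\cite{AJ21}.

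What is new is the treatment of an \emph{overflow}, which occurs when the reserve runs out. For a target ratio $\gamma$, an overflow certifies $\OPT>(\frac32\gamma-1)B$. In~\cite{AJ21} the makespan is then bounded by about $2B$, and the equation $\gamma(\frac32\gamma-1)=2$ gives $1.535$. We prove that either $\OPT>3(\gamma-1)B$, or some reserve machine still has load at most about $\OPT-(\gamma-1)B$. Two choices in the algorithm make this possible. First, $B$ is raised until the predicted jobs essentially fit, which confines overflows to a very short tail of the sequence. Second, every job size gets too few placeholders, by a margin larger than the number of jobs in this tail that could use the reserve. If a counting argument finds a suitable job on a principal machine, where it may be buried under small jobs, then a copy of it lies unburied on a reserve machine.

The lower bounds in~\cite{AJ21} use two job sets that differ in one job, hidden among jobs of size zero. We combine this idea with constantly many exceptional jobs. A short sample is unlikely to contain them, and they arrive in their worst relative order with constant probability.

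\section{Notation}
A job set $\CJ=\{J_1,\ldots,J_n\}$ has non-negative sizes $p_1,\ldots,p_n$, not all zero. A job of size $p$ is a \emph{$p$-job}. We write $L=\frac1m\sum_i p_i$ for the average load, $\pmax$ for the largest size and $\OPT$ for $\OPT(\CJ)$. When we speak of the $k$ largest jobs, ties are broken by index. An order $\sigma\in S_n$ yields the sequence $\CJ^\sigma=J_{\sigma(1)},\ldots,J_{\sigma(n)}$, on which algorithm $A$ has makespan $A(\CJ^\sigma)$. An online algorithm knows $m$ and $n$ and observes only the sizes of the arriving jobs. All constants hidden in $O$-notation are absolute.

\section{Two measures of random-order competitiveness}
Probabilities and expectations refer to a uniformly random $\sigma\in S_n$ and, for randomized algorithms, also to their random choices. An algorithm $A$ is \emph{$\alpha$-competitive in the secretary model} if $\bE[A(\CJ^\sigma)]\le\alpha\OPT(\CJ)$ for all $\CJ$. It is \emph{adversarially $\alpha$-competitive} if $A(\CJ^\sigma)\le\alpha\OPT(\CJ)$ for all $\CJ$ and $\sigma$.

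\begin{definition}[\cite{AJ20}]\label{def.nearly}
An online algorithm $A$ is \emph{nearly $\alpha$-competitive} if it has both of these properties:
\begin{itemize}
\item It is adversarially $C$-competitive for some constant $C$.
\item For each $\varepsilon>0$ and all sufficiently large $m$, every job set $\CJ$ satisfies
\[\bP\left[A(\CJ^\sigma)\ge(\alpha+\varepsilon)\OPT(\CJ)\right]\le\varepsilon.\]
\end{itemize}
\end{definition}

Such an algorithm has expected makespan at most $(\alpha+\varepsilon+\varepsilon C)\OPT$ for large $m$. Hence it is $\alpha$-competitive in the secretary model as $m\to\infty$.

\section{Basic properties}\label{sec.basic}
We use the bounds $L\le\OPT$ and $\pmax\le\OPT$ without further mention.

\begin{lemma}\label{le.greedy}
Suppose Greedy schedules jobs of total size $V$. Then on each machine the jobs other than the last one have total size at most $V/m$.
\end{lemma}
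\begin{proof}
When the machine received its last job, its load was minimal and thus at most the average.
\end{proof}

In particular, Greedy is adversarially $2$-competitive. It is optimal if at most $m$ jobs have positive size.

A further lower bound on $\OPT$ comes from the weights of~\cite{AJ21}. For $\gamma\in[\frac43,\frac32]$ and $b>0$ let
\[
w_{\gamma,b}(p)=\begin{cases}0&\text{if }p\le(\gamma-1)b,\\ 1/2&\text{if }(\gamma-1)b<p\le\gamma b/2,\\ 1&\text{if }p>\gamma b/2,\end{cases}
\qquad\text{and}\qquad W(\gamma,b)=\sum_{i=1}^n w_{\gamma,b}(p_i).
\]
The weights are non-increasing in $\gamma$ and in $b$.

\begin{lemma}[\cite{AJ21}]\label{le.weight}
If $W(\gamma,b)>m$, then $\OPT>(\frac32\gamma-1)b$. In particular, $W(\frac43,b)>m$ implies $\OPT>b$.
\end{lemma}
\begin{proof}
Some machine of an optimal schedule has weight above $1$. If it holds a job of weight $1$, it holds another job of positive weight, and its load exceeds $\gamma b/2+(\gamma-1)b$. Otherwise it holds three jobs of weight $1/2$, and its load exceeds $3(\gamma-1)b\ge(\frac32\gamma-1)b$.
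\end{proof}

\subsection{Sampling}
We need two standard estimates, proved in Appendix~\ref{sec.app.basic}. The first is an additive version of the Load Lemma of~\cite{AJ20,AJ21}.

\begin{proposition}\label{pro.sample}
Fix $\beta n$ of the $n$ positions of the sequence, where $0<\beta\le1$.
\begin{enumerate}
\item[(a)] Let $V$ be the total size of the jobs in these positions. For all $\varepsilon>0$,
\[\bP\left[\left|\frac{V}{\beta m}-L\right|>\varepsilon\OPT\right]\le\frac1{\varepsilon^2\beta m}.\]
\item[(b)] Fix $k$ jobs and let $X$ count those that land in these positions. If $\beta k\le\mu$ and $0<\lambda\le\mu$, then
\[\bP\left[|X-\beta k|\ge\lambda\right]\le2\exp\left(-\frac{\lambda^2}{3\mu}\right).\]
\end{enumerate}
\end{proposition}

\section{The nearly 1.4575-competitive algorithm}\label{sec.algorithm}
We describe an algorithm $\ALG_\gamma$ for every $\gamma\in[\frac43,\frac32]$. The main theorem uses $\gamma=c$. Since $3c^2-3c-2=0$, we have
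\begin{equation}\label{eq.c}
c\,(3c-3)=2,\qquad (c-1)\left(\tfrac32c-1\right)=2-c,\qquad c\left(\tfrac32c-1\right)=1+\tfrac c2.
\end{equation}

Let $\delta=m^{-1/12}$. If $n\le m$ or $\delta>1/100$, the algorithm is simply Greedy. We now assume $n>m$ and $\delta\le1/100$.

The algorithm rounds every positive size up to the next integer power of $1+\delta$. This increases $\OPT$ by a factor of at most $1+\delta$, and true loads never exceed rounded loads. So a ratio proved for the rounded jobs holds for the original ones up to a factor $1+\delta$. In this section and in Sections~\ref{sec.adv}--\ref{sec.onstable}, all sizes and loads, as well as $L$, $\pmax$ and $\OPT$, refer to the rounded jobs.

Set
\[\varphi=\frac{\lceil\delta^3n\rceil}{n},\qquad\psi=\frac{\lceil\delta^4n\rceil}{n},\qquad D=\varphi m,\qquad\Delta=\frac{\delta^4m}{3}.\]
The first $\varphi n$ jobs form the \emph{sample}, the last $\psi n$ jobs the \emph{tail}, and the others the \emph{middle}. The tail matters only in the analysis. The value $\Delta$ will bound the error of estimated job counts, and the much larger $D$ is the unit of our safety margins. We record
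\begin{equation}\label{eq.par}
\delta^3\le\varphi\le2\delta^3,\qquad\delta^4\le\psi\le2\delta^4,\qquad3\Delta\le\psi m\le6\Delta,\qquad1\le\Delta\le\frac{D}{300},\qquad D\le2\delta^3m.
\end{equation}

\subparagraph*{Statement of the algorithm:}
In the \textbf{Sampling Phase} the sample is scheduled by Greedy on all $m$ machines. If all sampled jobs have size zero, the algorithm stays with Greedy until the end. Otherwise it computes the estimates
\[\hat L=\frac1{\varphi m}\sum_{i=1}^{\varphi n}p_{\sigma(i)}\qquad\text{and}\qquad\hat W(\gamma,b)=\frac1\varphi\sum_{i=1}^{\varphi n}w_{\gamma,b}(p_{\sigma(i)}).\]
Let $B_0>0$ be the maximum of $\hat L$ and the largest sampled size, and let
\[B=\min\left\{b\ge B_0\;\middle|\;\hat W(\tfrac43,b)\le m+\Delta\right\}.\]
The minimum exists because $\hat W(\frac43,\cdot)$ is a right-continuous step function that vanishes for large $b$. Note that $B$ does not depend on $\gamma$. We abbreviate $w=w_{\gamma,B}$, $W=W(\gamma,B)$ and $\hat W=\hat W(\gamma,B)$. By monotonicity of the weights,
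\begin{equation}\label{eq.What}
\hat W\le m+\Delta.
\end{equation}
A job of size $p$ is
\begin{itemize}
\item \emph{small} if $p\le(\gamma-1)B$, and \emph{critical} otherwise;
\item \emph{medium} if $(\gamma-1)B<p\le\gamma B/2$;
\item \emph{big} if $p>\gamma B/2$. A big job is \emph{huge} if $p>B$.
\end{itemize}
No sampled job is huge. Let $\CP$ be the set of powers of $1+\delta$ in $((\gamma-1)B,B]$. Then $|\CP|\le1+\log_{1+\delta}3\le2/\delta$. For $p\in\CP$ let $n_p$ be the number of $p$-jobs in $\CJ$, and let $\hat n_p$ be $1/\varphi$ times the number of sampled $p$-jobs.

The \textbf{Preparation} follows right after the sample. For every $p\in\CP$ it creates
\[a_p=\frac{1}{w(p)}\max\left(0,\left\lfloor w(p)(\hat n_p-8D)\right\rfloor\right)\]
\emph{placeholders} of size $p$. This number is even if $p$ is medium. Algorithm~\ref{alg.prep} groups the placeholders into \emph{bundles} and distributes them. The size of a bundle is the total size of its placeholders.

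\begin{algorithm}[H]
\caption{The Preparation.}\label{alg.prep}
\begin{algorithmic}[1]
\State Turn each big placeholder into a bundle of its own.
\State Split the medium placeholders into bundles consisting of two placeholders of equal size.
\While{there are fewer than $(1-\delta)m$ bundles}
\State Add an empty bundle.
\EndWhile
\For{each bundle, in order of non-decreasing size}
\State Assign it to a most loaded machine among those with no critical job and no bundle.
\EndFor
\end{algorithmic}
\end{algorithm}

Machines that receive a bundle, even an empty one, are \emph{principal}. All others are \emph{reserve machines}. There are at least $(1-\delta)m$ principal machines, and all sampled critical jobs lie on reserve machines. Let $N=\sum_{p\in\CP}w(p)a_p$ be the number of non-empty bundles.

\begin{lemma}\label{le.welldef}
The sample contains at most $3D$ critical jobs, and there are at most $m-3D$ bundles. Hence the Preparation finds a machine for every bundle.
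\end{lemma}
\begin{proof}
By~\eqref{eq.What} at most $2\varphi\hat W\le2\varphi(m+\Delta)\le3D$ sampled jobs are critical. We have $\hat W=\sum_{p\in\CP}w(p)\hat n_p$. Moreover $a_p\le\hat n_p$ for all $p$, and $a_p\le\hat n_p-8D$ if $a_p>0$. So either $N=0$ or $N\le\hat W-4D\le m-3D$. Finally, $\lceil(1-\delta)m\rceil\le m-3D$ by~\eqref{eq.par}.
\end{proof}

The \textbf{Main Phase} handles all remaining jobs by Algorithm~\ref{alg.main}. The \emph{anticipated load} of a machine is its load plus the sizes of its current placeholders. A reserve machine is \emph{free} if it holds no critical job. It is \emph{half-full} if it holds exactly one critical job and that job is medium.

\begin{algorithm}[H]
\caption{The Main Phase: scheduling a job $J$ of size $p$.}\label{alg.main}
\begin{algorithmic}[1]
\If{$J$ is small}
\State Put $J$ on a principal machine of least anticipated load.\label{li.small}
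\ElsIf{a placeholder of size $p$ is left}
\State Replace it by $J$.
\ElsIf{$J$ is medium and some reserve machine is half-full}
\State Put $J$ on such a machine.\label{li.half}
\ElsIf{some reserve machine is free}
\State Put $J$ on such a machine.\label{li.free}
\Else
\State Put $J$ on a machine of least anticipated load among all $m$ machines.\label{li.over}
\EndIf
\end{algorithmic}
\end{algorithm}

A critical job of the Main Phase that finds no placeholder is a \emph{surplus job}. A surplus job that reaches line~\ref{li.over} is an \emph{overflow job}.

\section{Analysis of the algorithm}\label{sec.ana}

\begin{theorem}\label{te.main}
The deterministic algorithm $\ALG_c$ is nearly $c$-competitive, where $c=\frac{3+\sqrt{33}}6$. More precisely, on every job set its makespan is at most $(c+O(m^{-1/12}))\OPT$ with probability $1-O(m^{-1/12})$.
\end{theorem}

\begin{corollary}
$\ALG_c$ is $c$-competitive in the secretary model as $m\to\infty$.
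\end{corollary}

In expectation, randomizing the parameter does slightly better.

\begin{theorem}\label{te.bit}
Choose $\gamma\in\{1.445,1.465\}$ by a fair coin and run $\ALG_\gamma$. This algorithm is $(1.4552+O(m^{-1/12}))$-competitive in the secretary model.
\end{theorem}

Both theorems follow from three main lemmas. The first limits the damage done by bad orders.

\begin{mainlemma}\label{ml.adv}
For every $\gamma\in[\frac43,\frac32]$, the algorithm $\ALG_\gamma$ is adversarially $5$-competitive.
\end{mainlemma}

The other two assume $n>m$ and $\delta\le1/100$. They concern \emph{stable} sequences, whose sample and tail are representative of the job set. The definition is given in Section~\ref{sec.stable} and does not involve $\gamma$.

\begin{mainlemma}\label{ml.stable}
For every job set $\CJ$, the sequence $\CJ^\sigma$ is stable with probability $1-O(\delta)$.
\end{mainlemma}

On stable sequences the performance is governed by the quotient $\OPT/B$. For $t\ge1$ let
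\[
R_\gamma(t)=\begin{cases}
\gamma/t&\text{if }t\le\frac32\gamma-1,\\[2pt]
1+(2-\gamma)/t&\text{if }\frac32\gamma-1<t\le3\gamma-3,\\[2pt]
\max(1,2/t)&\text{if }t>3\gamma-3.
\end{cases}
\]

\begin{mainlemma}\label{ml.ratio}
For every stable sequence $\CJ^\sigma$ there is a number $t\ge1$ such that for all $\gamma\in[\frac43,\frac32]$
\[\ALG_\gamma(\CJ^\sigma)\le\left(R_\gamma(t)+O(\delta)\right)\OPT.\]
\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{te.main}]
Main Lemma~\ref{ml.adv} gives the first property of Definition~\ref{def.nearly}. If $n\le m$, Greedy is optimal. If $\delta>1/100$, the error term absorbs its ratio. Otherwise, by Main Lemmas~\ref{ml.stable} and~\ref{ml.ratio}, it suffices to check that $R_c(t)\le c$ for all $t\ge1$. On its three intervals $R_c$ is at most
\[c,\qquad1+\frac{2-c}{\frac32c-1}\qquad\text{and}\qquad\frac2{3c-3},\]
respectively. All three values equal $c$ by~\eqref{eq.c}.
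\end{proof}

\begin{proof}[Proof of Theorem~\ref{te.bit}]
As before we may assume $n>m$ and $\delta\le1/100$. By Main Lemmas~\ref{ml.adv} and~\ref{ml.stable}, unstable sequences contribute $O(\delta)\OPT$ to the expected makespan. On a stable sequence both values of $\gamma$ share the same $t$ in Main Lemma~\ref{ml.ratio}. So it suffices to bound $\bar R(t)=\frac12(R_{1.445}(t)+R_{1.465}(t))$:
\[
\begin{array}{l|l|l}
\text{range of }t&\bar R(t)&\text{upper bound}\\\hline
1\le t\le1.1675&1.455/t&1.455\\
1.1675<t\le1.1975&0.5+1.01/t&1.366\\
1.1975<t\le1.335&1+0.545/t&1.4552\\
1.335<t\le1.395&0.5+1.2675/t&1.45\\
1.395<t&\max(1,2/t)&1.434
\end{array}
\]
In every case $\bar R(t)\le1.4552$.
\end{proof}

\subsection{Arbitrary orders. Proof of Main Lemma~\ref{ml.adv}}\label{sec.adv}
Greedy is $2$-competitive, so we may assume that the Preparation takes place. Anticipated loads are upper bounds on loads, and replacing a placeholder does not change them. It therefore suffices to bound them after the Preparation and after each use of lines~\ref{li.small}, \ref{li.half}, \ref{li.free} and~\ref{li.over} of Algorithm~\ref{alg.main}.

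After the sample every load is at most $2\OPT$ by Lemma~\ref{le.greedy}. Every placeholder has the size of a sampled job, so a bundle has size at most $2\OPT$. Thus the Preparation leaves anticipated loads of at most $4\OPT$. After line~\ref{li.half} or~\ref{li.free}, the chosen reserve machine holds its sampled jobs and at most two more, which again gives at most $4\OPT$.

At any time some principal machine has load at most $L/(1-\delta)$, and hence anticipated load at most $L/(1-\delta)+2\OPT$. So lines~\ref{li.small} and~\ref{li.over} create anticipated loads of at most $(3+\frac1{1-\delta})\OPT$. Including the rounding, the ratio is at most $(1+\delta)(3+\frac1{1-\delta})<5$.\qed

\subsection{Stable sequences. Proof of Main Lemma~\ref{ml.stable}}\label{sec.stable}
Among the $k$ largest jobs, let $X_k$ be the number in the sample and $Y_k$ the number in the tail. Let $q$ be the size of the $\lceil m/2\rceil$-th largest job.

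\begin{definition}
The sequence $\CJ^\sigma$ is \emph{stable} if it satisfies the following four conditions.
\begin{enumerate}
\item[(S1)] $|\hat L-L|\le\delta\OPT$.
\item[(S2)] $|X_k/\varphi-k|\le\Delta$ and $|Y_k-\psi k|\le\Delta$ for all $0\le k\le\min(n,3m)$.
\item[(S3)] No job of the tail has a larger size than all sampled jobs.
\item[(S4)] For every size $p$ with $q/3<p<3q$, at least half of the $p$-jobs lie in the middle.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Main Lemma~\ref{ml.stable}]
We show that each condition fails with probability $O(\delta)$. Recall that $m=\delta^{-12}$.

\textbf{(S1)} By Proposition~\ref{pro.sample}(a) the probability is at most $1/(\delta^2\varphi m)\le\delta^7$.

\textbf{(S2)} The case $k=0$ is trivial. For $X_k$ use Proposition~\ref{pro.sample}(b) with $\mu=3\varphi m$ and $\lambda=\varphi\Delta$. Then
\[\frac{\lambda^2}{3\mu}=\frac{\varphi\Delta^2}{9m}\ge\frac{\delta^{11}m}{81}=\frac1{81\delta}.\]
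For $Y_k$ use $\mu=18\Delta\ge3\psi m$ and $\lambda=\Delta$, so that $\lambda^2/(3\mu)=\Delta/54=\delta^{-8}/162$. A union bound over $k$ gives probability at most $6\delta^{-12}\big(e^{-1/(81\delta)}+e^{-\delta^{-8}/162}\big)=O(\delta)$.

\textbf{(S3)} Consider the largest job in the union of sample and tail. It is equally likely to occupy each of these positions. The condition can fail only if this job lies in the tail, which has probability $\psi/(\varphi+\psi)\le2\delta$.

\textbf{(S4)} The value $q$ does not depend on $\sigma$, and the condition concerns at most $1+\log_{1+\delta}9\le4/\delta$ sizes that occur in $\CJ$. For each of them the expected fraction of jobs outside the middle is $\varphi+\psi\le4\delta^3$. By Markov's inequality this fraction exceeds $1/2$ with probability at most $8\delta^3$. The total is at most $32\delta^2$.
\end{proof}

\subsection{The makespan on stable sequences. Proof of Main Lemma~\ref{ml.ratio}}\label{sec.onstable}
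Fix a stable sequence and $\gamma\in[\frac43,\frac32]$. By (S2) we have $X_m>0$. So if all sampled jobs have size zero, fewer than $m$ jobs have positive size. Then Greedy is optimal and Main Lemma~\ref{ml.ratio} holds with $t=1$. From now on we assume that the Preparation takes place.

\subsubsection*{General observations}
For any parameters $\gamma'$ and $b$, let $k$ be the number of jobs with positive weight $w_{\gamma',b}$ and $k'\le k$ the number with weight $1$. These are the $k$ and the $k'$ largest jobs. Hence $W(\gamma',b)=(k+k')/2$ and $\hat W(\gamma',b)=(X_k+X_{k'})/(2\varphi)$. By (S2),
\begin{equation}\label{eq.West}
|\hat W(\gamma',b)-W(\gamma',b)|\le\Delta\qquad\text{whenever }k\le3m.
\end{equation}

\begin{lemma}\label{le.B}
We have $L\le B+\delta\OPT$ and $B\le(1+\delta)\OPT$.
\end{lemma}
\begin{proof}
Condition (S1) gives $L\le\hat L+\delta\OPT\le B+\delta\OPT$ and $B_0\le(1+\delta)\OPT$. Suppose $B>B_0$ and consider $b\in[B_0,B)$. Then $\hat W(\frac43,b)>m+\Delta$. We claim that $W(\frac43,b)>m$. This is clear if more than $3m$ jobs have positive weight, and follows from~\eqref{eq.West} otherwise. By Lemma~\ref{le.weight}, $\OPT>b$. Letting $b$ tend to $B$ gives $B\le\OPT$.
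\end{proof}

\begin{lemma}\label{le.counts}
The following statements hold.
\begin{enumerate}
\item[(a)] At most $\Delta$ jobs are huge, and $|\hat n_p-n_p|\le2\Delta$ for all $p\in\CP$.
\item[(b)] The tail contains fewer than $D$ critical jobs and no huge job.
\item[(c)] The jobs of the sample and the middle have total weight at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the number of critical jobs and $k'$ the number of big jobs. If $k\ge3m$, then $\hat W\ge X_{3m}/(2\varphi)\ge(3m-\Delta)/2>m+\Delta$, contradicting~\eqref{eq.What}. So $k<3m$, and (S2) applies to all indices up to $k$.

(a) If there are $h$ huge jobs, then $X_h=0$ and so $h\le\Delta$. For the second claim apply (S2) to the jobs of size at least $p$ and to those of size greater than $p$, and subtract.

(b) By~\eqref{eq.par}, $Y_k\le3\psi m+\Delta\le19\Delta<D$. Condition (S3) excludes huge jobs.

(c) The tail has weight $(Y_k+Y_{k'})/2\ge\psi W-\Delta$. By~\eqref{eq.What} and~\eqref{eq.West}, $W\le m+2\Delta$. So the other jobs have weight at most $(1-\psi)W+\Delta\le m-\psi m+3\Delta\le m$.
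\end{proof}

\begin{lemma}\label{le.surplus}
Let $p\in\CP$. Then $n_p-a_p\le9D$. If $a_p>0$, the middle contains at least $a_p+3D$ jobs of size $p$, so at least $3D$ of them are surplus jobs. In particular, all placeholders are replaced before the tail begins.
\end{lemma}
\begin{proof}
By Lemma~\ref{le.counts}(a), $a_p\ge\hat n_p-8D-2\ge n_p-2\Delta-8D-2\ge n_p-9D$. If $a_p>0$, then $n_p\ge\hat n_p-2\Delta\ge a_p+7D$. At most $3D$ of these jobs lie in the sample by Lemma~\ref{le.welldef}, and fewer than $D$ lie in the tail by Lemma~\ref{le.counts}(b).
\end{proof}

\subsubsection*{Jobs that do not overflow}

\begin{lemma}\label{le.prep}
After the Preparation all anticipated loads are at most $(\gamma+4\delta)B$, and each reserve machine holds at most one critical job. At all times, the small jobs on a reserve machine have total size at most $\delta B$.
\end{lemma}
\begin{proof}
The sample has total size $\varphi m\hat L\le\varphi mB$. By Lemma~\ref{le.greedy}, the sampled jobs on a machine other than the last one have total size at most $\varphi B\le\delta B$. So only the last one can be critical. Call a machine \emph{heavy} if its load after the sample exceeds $\delta B$. There are at most $\varphi m/\delta\le\delta m$ heavy machines.

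Consider a reserve machine. If it holds a sampled critical job, the rest of its load is at most $\delta B$. If not, it is not heavy, because otherwise all of the at least $(1-\delta)m$ principal machines would be heavy too. In both cases its load is at most $(1+\delta)B$. It receives no small jobs later.

Now consider the principal machines. Each bundle has size at most $\gamma B$, which settles those that are not heavy. The total size of all bundles is at most $\sum_{p\in\CP}\hat n_pp\le m\hat L\le mB$. Hence at most $m/(1+3\delta)\le(1-2\delta)m$ bundles are larger than $(1+3\delta)B$, and at least $\delta m$ bundles are not. The smallest bundles go to the most loaded machines. So a heavy principal machine gets a bundle of size at most $(1+3\delta)B$. Its last job is small, and its anticipated load is at most $\delta B+(\gamma-1)B+(1+3\delta)B$.
\end{proof}

\begin{proposition}\label{pro.regular}
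After a job is scheduled in line~\ref{li.small}, \ref{li.half} or~\ref{li.free} of Algorithm~\ref{alg.main}, its machine has anticipated load at most $\max(\gamma B,\OPT)+O(\delta)\OPT$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le.surplus}, every placeholder is eventually replaced by a job of its size. So the anticipated loads always sum to at most $mL$. By Lemma~\ref{le.B}, line~\ref{li.small} leads to an anticipated load of at most
\[\frac L{1-\delta}+(\gamma-1)B\le\gamma B+O(\delta)\OPT.\]
After line~\ref{li.half} or~\ref{li.free}, the critical jobs on the machine are two medium jobs or a single job. Their total size is at most $\max(\gamma B,\OPT)$. Small jobs add at most $\delta B$ by Lemma~\ref{le.prep}.
\end{proof}

\subsubsection*{When an overflow can occur}

\begin{lemma}\label{le.noempty}
If there is an overflow job, then no bundle is empty.
\end{lemma}
\begin{proof}
Suppose some bundle is empty. Then there are exactly $\lfloor\delta m\rfloor$ reserve machines. By Lemmas~\ref{le.counts}(a) and~\ref{le.surplus}, the number of critical jobs that do not replace a placeholder is at most
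\[\Delta+9D|\CP|\le19D/\delta\le38\delta^2m<\lfloor\delta m\rfloor.\]
So some reserve machine stays free, and line~\ref{li.over} is never reached.
\end{proof}

The Sampling Phase leaves its medium jobs unpaired. The next lemma supplies partners for them in time.

\begin{lemma}\label{le.partners}
Suppose no bundle is empty. Let $u$ be the number of medium jobs in the sample and $v$ the number of medium surplus jobs in the middle. Then $v\ge u$.
\end{lemma}
\begin{proof}
If $a_p>0$ for some medium size $p$, then $v\ge3D\ge u$ by Lemmas~\ref{le.surplus} and~\ref{le.welldef}. Otherwise every medium job of the middle is a surplus job. All placeholders get replaced, so there are at least $N\ge(1-\delta)m$ critical jobs. At most $\Delta<m/2$ jobs are huge. Thus the $\lceil m/2\rceil$-th largest job is critical but not huge, and $B/3<q\le B$. All medium sizes lie in $(B/3,B]\subseteq(q/3,3q)$. By (S4) at least half of all medium jobs are in the middle, which gives $v\ge u$.
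\end{proof}

\begin{proposition}\label{pro.when}
All overflow jobs belong to the tail. If there is one, then $\OPT>(\frac32\gamma-1)B$.
\end{proposition}
\begin{proof}
Assume there is an overflow job. By Lemma~\ref{le.noempty} there are exactly $N$ principal machines and $m-N$ reserve machines. Let $u$ and $v$ be as in Lemma~\ref{le.partners}. Let $g$ be the number of big jobs that are either sampled or surplus jobs of the middle. The remaining critical jobs before the tail replace the placeholders and have total weight $N$. So Lemma~\ref{le.counts}(c) gives $N+g+(u+v)/2\le m$. By integrality,
\begin{equation}\label{eq.fit}
g+\left\lceil\frac{u+v}2\right\rceil\le m-N.
\end{equation}

Imagine that, during the middle, an extra free reserve machine is supplied whenever a job would overflow. Initially $u$ reserve machines are half-full. A medium surplus job lowers their number by one if it is positive, and raises it to one otherwise. As $v\ge u$, at most one machine is half-full at the end of the middle. At that time exactly $g+\lceil(u+v)/2\rceil$ reserve machines hold critical jobs. Had an extra machine been supplied, this number would exceed $m-N$. By~\eqref{eq.fit} none was supplied, so no job of the middle overflows.

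Now let $J$ be the first overflow job. When it arrives, no reserve machine is free, and it is still true that at most one is half-full. Every machine that is not half-full holds jobs of total weight $1$; for principal machines this follows from Lemmas~\ref{le.surplus} and~\ref{le.noempty}. If a half-full machine exists, then $J$ is big. Counting $J$, we obtain $W\ge m+\frac12$ in either case. Lemma~\ref{le.weight} completes the proof.
\end{proof}

\subsubsection*{The cost of an overflow}
The second bound of the next proposition is the source of the improved ratio.

\begin{proposition}\label{pro.cost}
After an overflow job is scheduled, its machine has anticipated load at most $2B+\delta\OPT$. If $\OPT\le3(\gamma-1)B$, this load is also at most $\OPT+(2-\gamma+\delta)B$.
\end{proposition}
\begin{proof}
Let $J$ be any overflow job. It belongs to the tail, so its size is at most $B$ and no placeholders are left. It goes to a least loaded machine, whose load is at most $L\le B+\delta\OPT$. This proves the first bound.

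Assume $\OPT\le3(\gamma-1)B$ and set $\theta=\OPT-(\gamma-1)B$, which is positive by Proposition~\ref{pro.when}. It suffices to find a machine of load at most $\theta+\delta B$ when $J$ arrives.

Give a critical job \emph{score} $1/2$ if its size is at most $\theta$, and score $1$ otherwise. Small jobs have score $0$. Critical jobs are strictly larger than $(\gamma-1)B$. Hence an optimal schedule has at most two of them on each machine, and a job of score $1$ shares its machine with no other critical job. So the total score of $\CJ$ is at most $m$. The job $J$ has positive score and is not yet scheduled. Therefore some machine $M$ of the algorithm has score below $1$. It holds either no critical job or a single one, of size at most $\theta$.

If $M$ is a reserve machine, its load is at most $\theta+\delta B$ by Lemma~\ref{le.prep}, and we are done.

Suppose $M$ is principal. Its bundle was not empty and has been replaced by real jobs. So the bundle was a single big placeholder of some size $p\le\theta$, and $a_p>0$. By Lemma~\ref{le.surplus} the middle contains at least $3D$ surplus $p$-jobs. No job of the middle overflows. Thus each of them went to a free reserve machine and was still the only critical job there when the tail began. The tail has fewer than $D$ critical jobs, so one of these machines has received nothing since. Its load is at most $p+\delta B\le\theta+\delta B$.
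\end{proof}

\subsubsection*{Final proof of Main Lemma~\ref{ml.ratio}}
Let $T=\max(\OPT,B)$ and $t=T/B$. Neither depends on $\gamma$, and $T\le(1+\delta)\OPT$ by Lemma~\ref{le.B}. On the three intervals in the definition of $R_\gamma$, the product $R_\gamma(t)\,T$ equals
\[\gamma B,\qquad T+(2-\gamma)B\qquad\text{and}\qquad\max(T,2B),\]
respectively. In each case it is at least $\max(\gamma B,\OPT)$. For the first interval this uses $t\le\frac32\gamma-1\le\gamma$, and for the second it uses $3-\gamma\ge\gamma$. By Lemma~\ref{le.prep} and Proposition~\ref{pro.regular}, only an overflow job could raise an anticipated load above $R_\gamma(t)\,T+O(\delta)\OPT$.

If there is an overflow job, Proposition~\ref{pro.when} shows that $T=\OPT$ and that $t$ lies in the second or third interval. Proposition~\ref{pro.cost} then gives the same bound for overflow jobs. Since $R_\gamma\le2$, the makespan is at most $(R_\gamma(t)+O(\delta))\OPT$. Undoing the rounding affects only the $O(\delta)$ term.\qed

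\section{Lower bounds}\label{sec.lb}
The job sets in this section contain jobs of size zero. These may be given a common tiny positive size, at an arbitrarily small loss in the ratios.

\subsection{The ratio 1.4574\ldots\ is optimal}

\begin{theorem}\label{te.lb}
Let $m\ge5$ and let $A$ be a deterministic or randomized online algorithm. There is a set $\CJ$ of $2m-1$ jobs with
\[\bP\left[A(\CJ^\sigma)\ge\frac{3+\sqrt{33}}6\,\OPT(\CJ)\right]\ge\frac1{54}.\]
\end{theorem}

Together with Theorem~\ref{te.main} this settles the problem for nearly competitive algorithms.

\begin{corollary}
A nearly $\alpha$-competitive algorithm exists if and only if $\alpha\ge\frac{3+\sqrt{33}}6$. This holds with or without randomization.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{te.lb}]
Let $x=c-1\approx0.457$ and $y=c/2\approx0.729$, so that $y<2x<1$. We use three sets of $n=2m-1$ jobs each, with the following multiplicities.
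\[
\begin{array}{c|cccc}
&\text{size }x&\text{size }y&\text{size }1&\text{size }0\\\hline
\CJ_1&2&0&m-1&m-2\\
\CJ_2&2&2&m-3&m-2\\
\CJ_3&2&2&m-2&m-3
\end{array}
\]
Pairing the two $x$-jobs shows $\OPT(\CJ_1)=\OPT(\CJ_2)=1$. Pairing each $x$-job with a $y$-job shows $\OPT(\CJ_3)\le x+y=\frac32c-1$. Let $f_i=\bP[A(\CJ_i^\sigma)\ge c\,\OPT(\CJ_i)]$. We prove $f_1+f_2+f_3\ge1/18$. By averaging over the random choices of $A$, it suffices to do so for deterministic $A$.

Run $A$ on a random order of $\CJ_3$. Let $E$ be the event that the last job has size $1$ and both $x$-jobs precede both $y$-jobs. Then
\[\bP[E]=\frac{m-2}{2m-1}\cdot\frac16\ge\frac1{18}.\]
We split $E$ into three cases and show that case $i$ has probability at most $f_i$.

\emph{Case 1: The $x$-jobs are put on different machines.} Change the size of one designated $y$-job to $1$ and that of the other to $0$. This turns a uniformly random order of $\CJ_3$ into one of $\CJ_1$. On $E$ the sequence is unchanged up to the second $x$-job, so $A$ still separates the $x$-jobs. Two of the $m+1$ positive jobs of $\CJ_1$ share a machine, and at least one of these two has size $1$. The makespan is at least $1+x=c$.

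In the remaining cases the $x$-jobs share a machine. Regard them as one job of size $2x$. Then exactly $m$ positive jobs precede the last job, and each has size at least $y$.

\emph{Case 2: Two of these $m$ jobs share a machine.} Then the makespan is at least $2y=c$ before the last job arrives. Changing the last size from $1$ to $0$ gives an order of $\CJ_2$ on which $A$ has makespan at least $c$. This map on sequences of sizes is injective. It also preserves probabilities, because $\CJ_2$ and $\CJ_3$ both have $n!/(2!\,2!\,(m-2)!\,(m-3)!)$ equally likely sequences of sizes.

\emph{Case 3: These $m$ jobs lie on $m$ different machines.} Then every load is at least $y$ when the last job arrives. By~\eqref{eq.c} the makespan is at least $1+y=c(\frac32c-1)\ge c\,\OPT(\CJ_3)$.
\end{proof}

\subsection{The expected makespan}

\begin{theorem}\label{te.lbexp}
Every deterministic or randomized online algorithm has competitive ratio at least $\frac{504}{403}-o(1)$ in the secretary model as $m\to\infty$. Here $\frac{504}{403}>1.2506$.
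\end{theorem}

Let $m\ge36$. Let $\CK$ consist of $12$ jobs of size $\frac12$, $16$ jobs of size $\frac14$ and $8$ jobs of size $\frac18$. These three groups have total sizes $6$, $4$ and $1$. For $0\le r\le11$ let $\CI_r$ consist of $\CK$, of $m-r$ jobs of size $1$ and of $m+r$ jobs of size $0$. Each of these sets has $n=2m+36$ jobs. We have
\begin{equation}\label{eq.opts}
\OPT(\CI_{11})\le1,\qquad\OPT(\CI_{10})\le\tfrac98,\qquad\OPT(\CI_6)\le\tfrac54,\qquad\OPT(\CI_0)\le\tfrac32.
\end{equation}
To see this, fill $r$ machines to load $1$ with the largest jobs of $\CK$. Give every other machine one job of size $1$ and at most one of the remaining jobs of $\CK$.

Consider any assignment $S$ of $\CK$ to the machines, with loads $\ell_1\ge\dots\ge\ell_m$, and let
\[G_r(S)=\max\left(\ell_1,\min(2,1+\ell_{r+1})\right).\]
Every schedule of $\CI_r$ that extends $S$ has makespan at least $G_r(S)$. Indeed, either two jobs of size $1$ share a machine, or one of them lies on one of the first $r+1$ machines.

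\begin{lemma}\label{le.G}
Every assignment $S$ satisfies $21G_{11}(S)+3G_{10}(S)+4G_6(S)+14G_0(S)\ge63$.
\end{lemma}
\begin{proof}
We omit the argument $S$. Clearly $G_r\ge G_{11}\ge1$ for all $r\le11$. Let $(j,r)$ be one of $(8,10)$, $(4,6)$ and $(2,0)$. We claim that $G_{11}<1+1/j$ implies $G_r\ge2$.

The assumption gives $\ell_{12}<1/j$ and $\ell_1<1+1/j$. So the jobs of $\CK$ of size at least $1/j$ all lie on the first eleven machines. To each of these they contribute a multiple of $1/j$ that is at most $1$. Their total size is $11-d$, where $d=0,1,5$ for $j=8,4,2$, respectively. Hence at most $jd$ of the eleven contributions are below $1$. At least $11-jd=r+1$ machines therefore have load at least $1$, which proves the claim.

Now distinguish whether $G_{11}$ lies in $[1,\frac98)$, $[\frac98,\frac54)$, $[\frac54,\frac32)$ or $[\frac32,\infty)$. The weighted sum is at least
\[21\cdot1+21\cdot2,\qquad24\cdot\tfrac98+18\cdot2,\qquad28\cdot\tfrac54+14\cdot2\qquad\text{or}\qquad42\cdot\tfrac32,\]
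respectively. Each of these equals $63$.
\end{proof}

The next lemma says that an algorithm has to place $\CK$ essentially without knowing $r$. It is proved in Appendix~\ref{sec.app.lb}.

\begin{lemma}\label{le.tv}
Let $S_r$ be the assignment of $\CK$ that an online algorithm produces on a random order of $\CI_r$. For $0\le r\le11$, the total variation distance between $S_r$ and $S_0$ is $o(1)$ as $m\to\infty$, uniformly over all algorithms.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{te.lbexp}]
Let $A$ be $\alpha$-competitive in the secretary model. Since $G_r\le11$, Lemma~\ref{le.tv} gives
\[\alpha\OPT(\CI_r)\ge\bE[A(\CI_r^\sigma)]\ge\bE[G_r(S_r)]\ge\bE[G_r(S_0)]-o(1).\]
Sum these inequalities for $r=11,10,6,0$ with the coefficients $21,3,4,14$. By~\eqref{eq.opts} and Lemma~\ref{le.G},
\[\frac{403}8\,\alpha=\left(21+\frac{27}8+5+21\right)\alpha\ge63-o(1).\qedhere\]
\end{proof}

\appendix

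\section{Proofs omitted from Section~\ref{sec.basic}}\label{sec.app.basic}

\begin{proof}[Proof of Proposition~\ref{pro.sample}]
(a) Let $Z_i$ indicate that $J_i$ lands in one of the chosen positions. These variables have mean $\beta$, variance at most $\beta$ and non-positive covariances. So $V=\sum_ip_iZ_i$ has mean $\beta mL$ and variance at most
\[\beta\sum_ip_i^2\le\beta mL\,\pmax\le\beta m\,\OPT^2.\]
Chebyshev's inequality gives the claim.

(b) The variable $X$ is hypergeometric with mean $\beta k$. The Chernoff bounds for this distribution~\cite[Theorems~2.1 and~2.10]{JLR} give
\[\bP\left[|X-\beta k|\ge\lambda\right]\le2\exp\left(-\frac{\lambda^2}{2(\beta k+\lambda/3)}\right).\]
The denominator is at most $3\mu$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec.lb}}\label{sec.app.lb}

\begin{proof}[Proof of Lemma~\ref{le.tv}]
By the triangle inequality it suffices to compare $\CI_r$ with $\CI_{r-1}$ for $1\le r\le11$. These sets have $u=m-r$ and $u+1$ jobs of size $1$. Let $h=\lfloor\sqrt m\rfloor$, and call the first $n-h$ sizes the \emph{prefix}. The positions of the jobs of $\CK$ have the same distribution for both sets. With probability at least $1-36h/n=1-o(1)$ they all lie in the prefix. Condition on any such positions. The assignment of $\CK$ is then determined by the prefix and the random choices of the algorithm. So it suffices to bound the distance between the two distributions of the prefix.

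The jobs of size $1$ occupy a uniformly random subset of the other $2m$ positions. For $0\le z\le h$, a given prefix with $u-z$ jobs of size $1$ has probability $\binom hz/\binom{2m}u$ for $\CI_r$ and $\binom h{z+1}/\binom{2m}{u+1}$ for $\CI_{r-1}$. The second probability divided by the first is
\[Q(z)=\frac{h-z}{z+1}\cdot\frac{u+1}{2m-u}.\]
For $\CI_r$, the number $Z$ of jobs of size $1$ outside the prefix is hypergeometric with mean $hu/(2m)$ and variance at most $h$. By Chebyshev's inequality $Z/h\to1/2$ in probability, and hence $Q(Z)\to1$ in probability. The total variation distance equals $\bE[\max(0,1-Q(Z))]$. It tends to $0$, and it depends neither on the algorithm nor on the positions we conditioned on.
\end{proof}

\end{document}
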